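\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{notation}{Notation}

\begin{document}

\title{Scott Complexity, Linear Orders and Counting in Binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gonzalez,
Harrison-Trainor, and Ho that $\Sigma_{\lambda+1}$ is the Scott complexity of
a linear order for every countable limit ordinal $\lambda$. Our order lists
the integers in binary, writing each digit as one of two ordinals. Its Scott
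sentence can be read off from the definition, and the lower bound is the fact
that a countable dense subset of Cantor space is not $G_\delta$.

The same order is both rigid and scattered. Its $\equiv_\lambda$-class
consists of continuum many isomorphism types, all of Scott complexity
$\Sigma_{\lambda+1}$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Scott \cite{Sc65}, the isomorphism type of a countable
structure is always axiomatized, among countable structures, by a single
sentence of $\mathcal{L}_{\omega_1\omega}$, called a Scott sentence. Alvir,
Greenberg, Harrison-Trainor, and Turetsky \cite{AGHT} introduced the following
measure of how complicated such a sentence has to be.

\begin{definition}
A countable structure has \emph{Scott complexity} $\Gamma$ if $\Gamma$ is the
smallest of the classes $\Sigma_\alpha$, $\Pi_\alpha$, d-$\Sigma_\alpha$ that
contains one of its Scott sentences.
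\end{definition}

\noindent The classes strictly below $\Sigma_{\lambda+1}$ are all contained in
$\Pi_{\lambda+1}$. So a structure has Scott complexity $\Sigma_{\lambda+1}$
exactly when it has a $\Sigma_{\lambda+1}$ Scott sentence and no
$\Pi_{\lambda+1}$ Scott sentence.

For limit $\lambda$, such structures were hard to find. Miller \cite{Mi83}
left their existence open, and the first examples, built on an
infinite-dimensional hypercube, appeared in \cite{AGHT}. The same case
remained open when Gonzalez and Rossegger \cite{GR} classified the Scott
complexities of linear orders. It was settled by Gonzalez, Harrison-Trainor,
and Ho, whose result has since been applied to Presburger groups by Block
\cite{Bl26}.

\begin{theorem}[Gonzalez, Harrison-Trainor, and Ho \cite{GHH}]\label{thm:main}
If $\lambda$ is a countable limit ordinal, then some linear order has Scott
complexity $\Sigma_{\lambda+1}$.
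\end{theorem}

The orders of \cite{GHH} have the form $\sum_{n\in\Z}(1+L_{f(n)}+1+K)$. The
sequence $(L_i)$ and the delimiter $K$ must satisfy five conditions, which make
them a \emph{$\lambda$-mixable pair}, and $f$ must be \emph{almost periodic}.
Suitable functions are obtained from $p$-adic valuations. The lower bound
comes from Montalb\'an's theorem relating Scott sentences to the definability
of orbits \cite{Mo15}.

We give a simpler proof, which needs none of this machinery. Instead of placing
one order from a converging sequence at each $n\in\Z$, we write out all the
binary digits of $n$, coding the $k$th digit by $\omega^{\delta_k}$ or
$\omega^{\delta_k}\cdot 2$, where $\delta_k\to\lambda$. Each level $\delta_k$
is then handled separately, by a single pair of ordinals. Starting the count
at an arbitrary $2$-adic integer $t$ gives a family of orders $L_t$. The copies
of $L_t$ in this family form the coset $t+\Z$, whereas a $\Pi_{\lambda+1}$
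sentence defines a $G_\delta$ set of parameters. Apart from the Baire category
theorem, everything we use is proved below.

Rigid examples and scattered examples are obtained in \cite{GHH} from two
different mixable pairs. Here one order serves for both.

\begin{corollary}\label{cor:rigid}
The order in Theorem \ref{thm:main} can be chosen to be rigid and scattered at
the same time.
\end{corollary}

We also recover the second existence theorem of \cite{GHH}. Its original proof
goes through limit structures for the sequence $(L_i)$, a criterion for their
uniqueness, and a comparison of two equivalence relations on almost periodic
functions. For our orders it is enough to axiomatize addition with carry.

\begin{theorem}[\cite{GHH}]\label{thm:many}
If $\lambda$ is a countable limit ordinal, then there is a linear order $L$
such that the structures $M\equiv_\lambda L$ fall into continuum many
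isomorphism types, each of Scott complexity $\Sigma_{\lambda+1}$.
\end{theorem}

Several ideas in the proof are borrowed. From \cite{GHH} we take the outer
$\Z$-sum with definable delimiters, the naming of one point to get the upper
bound, and the use of $\Z_2/\Z$ to index non-isomorphic examples. Coding a bit
by a pair of back-and-forth equivalent structures is the method of Ash and
Knight \cite{AK90}. Spreading a sequence of bits over levels cofinal in
$\lambda$ is in the spirit of the hypercube of \cite{AGHT}, and an
$\omega$-sum of pieces of increasing rank is how \cite{GR} realizes
$\Pi_\lambda$. What we add is the digit-by-digit construction and the direct
category argument that it allows.

\begin{notation}
Structures and ordinals are countable. The order type of $\Z$ is $\zeta$, the
reverse of $\omega$ is $\omega^*$, and $A\cdot B$ consists of $B$ copies of
$A$. We write $M\equiv_\lambda N$ if $M$ and $N$ satisfy the same
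$\Pi_\lambda$ sentences.

Fix a limit ordinal $\lambda$. A formula is $\Sigma_{<\lambda}$ if it is
$\Sigma_\beta$ for some $\beta<\lambda$, up to logical equivalence. This class
contains the first-order formulas and is closed under quantifiers and finite
Boolean combinations. The $\Sigma_\lambda$ formulas are the countable
disjunctions of $\Sigma_{<\lambda}$ formulas, and the $\Pi_\lambda$ formulas
are their countable conjunctions.
\end{notation}

\section{The construction of the orders $L_t$}

A $2$-adic integer $t\in\Z_2$ is an infinite string of binary digits
$t[0],t[1],\dots$, least significant first, and such strings are added with
carry. Thus $\Z\subseteq\Z_2$, and the first $m$ digits of $t+n$ are determined
by $n$ and the first $m$ digits of $t$. We give $\Z_2$ the topology of Cantor
space. Every coset $t+\Z$ is dense, since its members begin with all possible
finite strings.

Fix ordinals $0<\delta_0<\delta_1<\cdots$ with supremum $\lambda$.

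\begin{definition}
For $k\in\N$ let
\[
C_k^0=\omega^*\cdot\omega+\omega^{\delta_k}
\qquad\text{and}\qquad
C_k^1=\omega^*\cdot\omega+\omega^{\delta_k}\cdot 2 .
\]
For $t\in\Z_2$ let
\[
L_t=\sum_{n\in\Z}\ \sum_{k\in\N}\bigl(1+C_k^{(t+n)[k]}\bigr).
\]
In the summand with index $(n,k)$, we call the initial point $p_{n,k}$ and the
rest \emph{cell $(n,k)$}.
\end{definition}

The $n$th inner sum spells out $t+n$. For instance, the inner sums of $L_0$
with $n=-2,\dots,2$ read
\[
0111\ldots,\quad 1111\ldots,\quad 0000\ldots,\quad 1000\ldots,\quad 0100\ldots
\]
The ordinal summand of $C_k^i$ is its largest well-ordered final segment, so
$C_k^0\not\cong C_k^1$. The summand $\omega^*\cdot\omega$ is there to make the
points $p_{n,k}$ easy to recognize. Call a point of a linear order a
\emph{marker} if it has neither an immediate predecessor nor an immediate
successor.

\begin{lemma}\label{lem:iso}
The markers of $L_t$ are the points $p_{n,k}$. Moreover, $L_s\cong L_t$ if and
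only if $s-t\in\Z$, and then every isomorphism $L_s\to L_t$ sends $p_{n,k}$ to
$p_{n+s-t,k}$.
\end{lemma}

\begin{proof}
Cells have no least or greatest element, so each $p_{n,k}$ is a marker. Inside
a cell, the points of $\omega^*\cdot\omega$ have immediate predecessors and
the points of the ordinal have immediate successors. So there are no other
markers.

The markers have order type $\omega\cdot\zeta$. An isomorphism $L_s\to L_t$
therefore acts on them by $p_{n,k}\mapsto p_{n+d,k}$ for some $d\in\Z$. It maps
cell $(0,k)$ onto cell $(d,k)$, so $s[k]=(t+d)[k]$ for all $k$, that is,
$s=t+d$. Conversely, $L_{t+d}$ is $L_t$ with the outer sum reindexed.
\end{proof}

\section{Standard facts about linear orders}

We need to know that $C_k^0$ and $C_k^1$ look alike up to level $\delta_k$, and
that each can be described below level $\lambda$. This follows from classical
work on ordinals by Karp \cite{Ka65} and Ash \cite{As86}; see also
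\cite[Chapter 15]{AK00}. We include proofs of the weak forms that we use.

For tuples of equal length in linear orders, let
$(A,\bar a)\approx_0(B,\bar b)$ mean that $\bar a$ and $\bar b$ are ordered in
the same way. For $\beta>0$, let $(A,\bar a)\approx_\beta(B,\bar b)$ mean that
for every $\gamma<\beta$, each tuple $\bar c$ in $A$ has a match $\bar d$ in $B$
with $(A,\bar a\bar c)\approx_\gamma(B,\bar b\bar d)$, and vice versa. Using
empty tuples, we see that $\approx_\beta$ implies $\approx_\gamma$.

\begin{lemma}\label{lem:bf}\leavevmode
\begin{enumerate}
\item If $(A,\bar a)\approx_\beta(B,\bar b)$, then $\bar a$ and $\bar b$
satisfy the same $\Sigma_\beta$ formulas.
\item If $(A_i,\bar a_i)\approx_\beta(B_i,\bar b_i)$ for all $i$ in a linear
order $I$, and only finitely many of these tuples are nonempty, then
$(\sum_i A_i,\bar a)\approx_\beta(\sum_i B_i,\bar b)$, where $\bar a$ and
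$\bar b$ are the concatenations.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are inductions on $\beta$. In (1), match the witnesses of a true
disjunct. In (2), match a new tuple one summand at a time.
\end{proof}

\begin{lemma}\label{lem:karp}
For all ordinals $\delta$ and all $\mu,\nu>0$, we have
$\omega^\delta\cdot\mu\approx_\delta\omega^\delta\cdot\nu$. Hence
$C_k^0\approx_{\delta_k}C_k^1$.
\end{lemma}

\begin{proof}
We use induction on $\delta$, the case $\delta=0$ being trivial. Let
$\gamma<\delta$. A tuple cuts $\omega^\delta\cdot\mu$ as
$I_0+1+\dots+I_{r-1}+1+I_r$, where $I_r$ is a nonzero multiple of
$\omega^\delta$, and so of $\omega^\gamma$. For $j<r$ write
$I_j=\omega^\gamma\cdot\xi_j+\rho_j$ with $\rho_j<\omega^\gamma$, and put
$J_j=\omega^\gamma\cdot\min(\xi_j,1)+\rho_j$. Put $J_r=\omega^\delta\cdot\nu$.
By induction and Lemma \ref{lem:bf}(2), $I_j\approx_\gamma J_j$ for all
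$j\le r$. Since $J_0+1+\dots+J_{r-1}+1<\omega^{\gamma+1}\le\omega^\delta$, we
have
\[
J_0+1+\dots+J_{r-1}+1+J_r=\omega^\delta\cdot\nu .
\]
The displayed $1$'s give the required match, by Lemma \ref{lem:bf}(2). The
other direction is symmetric.
\end{proof}

\begin{lemma}\label{lem:def}
The order $\omega\cdot\zeta$ has a Scott sentence of finite complexity. For
each $k$ and $i$, some $\Sigma_{<\lambda}$ formula in $x,y$ says, in any linear
order, that the interval $(x,y)$ is isomorphic to $C_k^i$.
\end{lemma}

\begin{proof}
Suppose that every point of an order has an immediate successor and lies
finitely many steps above a point with no immediate predecessor. Then the
order is $\omega\cdot H$, where $H$ is the set of points with no immediate
predecessor. These conditions have finite complexity, as do the statements
$H\cong\zeta$ and $H\cong\omega$. This describes $\omega\cdot\zeta$, and the
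mirror-image conditions describe $\omega^*\cdot\omega$.

Next we find, for each $\alpha<\omega^\delta$, a $\Sigma_{2\delta+1}$ formula
$\theta_\alpha(x,y)$ saying of $x\le y$ that $[x,y)\cong\alpha$. We use
induction on $\delta$. For $\delta=0$ take $x=y$, and at limits there is
nothing to do. Given the formulas for $\delta$, the $\Pi_{2\delta+2}$ formula
\[
\Bigl(\forall z\in[x,y)\bigvee_{\alpha<\omega^\delta}\theta_\alpha(x,z)\Bigr)
\wedge\bigwedge_{\alpha<\omega^\delta}\exists z\in[x,y)\ \theta_\alpha(x,z)
\]
says that $[x,y)\cong\omega^\delta$. An ordinal below $\omega^{\delta+1}$ is a
sum of finitely many copies of $\omega^\delta$ and an ordinal below
$\omega^\delta$. Quantifying over the division points gives a
$\Sigma_{2\delta+3}$ formula for it.

Finally, $(x,y)\cong C_k^i$ if and only if some $u\in(x,y)$ has
$(x,u)\cong\omega^*\cdot\omega$ and $[u,y)\cong\omega^{\delta_k}\cdot(i+1)$.
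This is $\Sigma_{<\lambda}$, because $2\delta_k+3<\delta_k+\omega\le\lambda$.
\end{proof}

\section{Verification}

Fix once and for all a copy of each $1+C_k^i$ with universe $\N$. Then all the
orders $L_t$ have the same universe $U=\Z\times\N\times\N$, and the summand with
index $(n,k)$ occupies $\{n\}\times\{k\}\times\N$.

\begin{lemma}\label{lem:clopen}
If $\psi(\bar x)$ is $\Sigma_{<\lambda}$ and $\bar a$ is a tuple from $U$, then
$\{s\in\Z_2: L_s\models\psi(\bar a)\}$ is clopen.
\end{lemma}

\begin{proof}
Choose $m$ so large that $\psi$ is $\Sigma_{\delta_m}$ and $\bar a$ lies in
summands $(n,k)$ with $k<m$. Suppose that $s$ and $s'$ have the same first $m$
digits. Then so do $s+n$ and $s'+n$ for every $n$, and the summands of $L_s$ and
$L_{s'}$ with $k<m$ are identical. Corresponding summands with $k\ge m$ contain
no entry of $\bar a$, and they are $\approx_{\delta_m}$-equivalent by Lemma
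\ref{lem:karp}. By Lemma \ref{lem:bf}, $\psi(\bar a)$ has the same truth value
in $L_s$ and $L_{s'}$.
\end{proof}

Theorem \ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:Lt}
For every $t\in\Z_2$, the Scott complexity of $L_t$ is $\Sigma_{\lambda+1}$.
\end{theorem}

We prove the two bounds in turn.

\begin{claim}
No $\Pi_{\lambda+1}$ sentence is a Scott sentence for $L_t$.
\end{claim}

\begin{proof}
A $\Pi_{\lambda+1}$ sentence $\varphi$ has the form
$\bigwedge_i\forall\bar x_i\bigvee_j\psi_{ij}(\bar x_i)$, where each $\psi_{ij}$
is $\Sigma_{<\lambda}$. By Lemma \ref{lem:clopen}, the set
\[
\{s: L_s\models\varphi\}
=\bigcap_i\ \bigcap_{\bar a\in U^{|\bar x_i|}}\ \bigcup_j\
\{s: L_s\models\psi_{ij}(\bar a)\}
\]
is $G_\delta$. If $\varphi$ were a Scott sentence for $L_t$, this set would be
$t+\Z$, by Lemma \ref{lem:iso}. But a dense $G_\delta$ subset of Cantor space is
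uncountable, by the Baire category theorem.
\end{proof}

\begin{claim}
Some $\Sigma_{\lambda+1}$ sentence is a Scott sentence for $L_t$.
\end{claim}

\begin{proof}
Let $\Theta$ say that $<$ is a linear order, that the markers have order type
$\omega\cdot\zeta$, and that every other point lies between two consecutive
markers. Being a marker is first-order, so $\Theta$ has finite complexity by
Lemma \ref{lem:def}.

Let $M\models\Theta$. Call a marker a \emph{head} if it has no immediate
predecessor among the markers. Given a head $x$, index the markers in
lexicographic order as $q_{n,k}$, for $n\in\Z$ and $k\in\N$, with $q_{0,0}=x$.
Writing $M_{n,k}$ for the interval $(q_{n,k},q_{n,k+1})$, we have
\[
M=\sum_{n\in\Z}\ \sum_{k\in\N}(1+M_{n,k}).
\]
Each $q_{n,k}$ is first-order definable from $x$: move by $n$ heads and then by
$k$ markers. So by Lemma \ref{lem:def} there is a $\Sigma_{<\lambda}$ formula
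$\chi_{n,k}^i(x)$ which says, in every model of $\Theta$, that $x$ is a head and
$M_{n,k}\cong C_k^i$. The sentence
\[
\exists x\,\Bigl(\Theta\wedge\bigwedge_{n\in\Z,\ k\in\N}
\chi_{n,k}^{(t+n)[k]}(x)\Bigr)
\]
is $\Sigma_{\lambda+1}$. It holds in $L_t$ with $x=p_{0,0}$, and each of its
models is isomorphic to $L_t$ summand by summand.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
A sum of scattered orders over a scattered index order is scattered, so $L_t$
is scattered. By Lemma \ref{lem:iso}, an automorphism of $L_t$ fixes every
marker and so preserves every cell. Within a cell it preserves the ordinal
summand, which is rigid. It also preserves $\omega^*\cdot\omega$. There it fixes
the points with no immediate successor, since they have order type $\omega$,
and hence it fixes their iterated predecessors, which are all the remaining
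points.
\end{proof}

\section{The $\lambda$-equivalence class of $L_0$}

By Lemma \ref{lem:iso}, the isomorphism types of the orders $L_t$ correspond to
the elements of $\Z_2/\Z$, so there are continuum many. Theorem \ref{thm:many}
therefore follows from Theorem \ref{thm:Lt} and the next proposition.

\begin{proposition}
A structure $M$ satisfies $M\equiv_\lambda L_0$ if and only if $M\cong L_t$ for
some $t\in\Z_2$.
\end{proposition}

\begin{proof}
A $\Sigma_{<\lambda}$ sentence has constant truth value on the orders $L_n$ with
$n\in\Z$, as these are isomorphic. Since $\Z$ is dense, Lemma \ref{lem:clopen}
shows that it has the same truth value on every $L_t$. Thus
$L_t\equiv_\lambda L_0$.

Conversely, let $M\equiv_\lambda L_0$. For $n\in\Z$ and $m\in\N$, consider the
$\Sigma_{<\lambda}$ sentence
\[
\forall x\,\Bigl(x\text{ is a head}\ \to\bigvee_{0\le r<2^m}\ \bigwedge_{k<m}
\bigl(\chi_{0,k}^{r[k]}(x)\wedge\chi_{n,k}^{(r+n)[k]}(x)\bigr)\Bigr).
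\]
It holds in $L_0$: for $x=p_{j,0}$, take $r\equiv j\pmod{2^m}$. So $M$ satisfies
all these sentences, as well as $\Theta$. Fix a head $x$ of $M$. Each $M_{0,k}$
is isomorphic to exactly one of $C_k^0$ and $C_k^1$, so there is $t\in\Z_2$ with
$M_{0,k}\cong C_k^{t[k]}$ for all $k$. For any $n$ and $m$, the witness $r$ must
have the same first $m$ digits as $t$. Hence $M_{n,k}\cong C_k^{(t+n)[k]}$ for
all $k<m$. As $n$ and $m$ were arbitrary, $M\cong L_t$.
\end{proof}

\end{document}
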